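\documentclass[nofootinbib,amsmath,prd,12pt,tightenlines]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}
\title{Two-loop kink profiles at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treating the translational zero mode by a collective coordinate, we calculate the two-loop correction to the mean field of kinks in 1+1 dimensions. For the sine-Gordon kink we obtain it at arbitrary temperature. Its spatial dependence is given by explicit functions and one Matsubara sum, and its low-temperature limit agrees with the exact soliton form factor. For the $\varphi^4$ kink we obtain it in closed form at temperatures large compared with the meson mass. Renormalization at the thermal screening mass, which removes all secular terms from the one-loop profile of a kink at rest, no longer does so at two loops. We also include the thermal motion of the kink, which contributes already at one loop, and we prove the identity for Bose integrals on which the one-loop result for $\varphi^4$ domain walls rests.
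\end{abstract}

\maketitle

\section{Introduction}

Kinks \cite{Raj} are the simplest solitons whose quantum structure can be calculated systematically \cite{DHN}. Their most basic local property is the mean field, or profile. At zero temperature its Fourier transform is a form factor \cite{GJ,GJS}, and at finite temperature it describes the deformation of the kink by the heat bath.

The one-loop profile at zero temperature was studied in Refs.~\cite{GJS,SVV,GLN}, and more recently in Refs.~\cite{Evslin,Guo}. For the sine-Gordon model the zero-temperature form factor is known exactly \cite{Weisz,BFKZ}. Rebhan, Schmitt and van Nieuwenhuizen \cite{RSN} calculated one-loop profiles of kinks and domain walls at finite temperature. They found that in the sine-Gordon and $\varphi^4$ models the correction is a multiple of the second derivative of the classical kink, provided the mass parameter is the self-consistent screening mass. Secular terms, in which the coordinate appears outside exponentials, are then absent. For the $\varphi^4$ model this relied on an identity which they checked numerically.

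Work beyond one loop has mostly concerned integrated quantities: kink masses \cite{deVega,Evslin2} (see Ref.~\cite{Lectures} for a recent review), instanton densities in quantum mechanics \cite{LS,WS,EST}, and the diffusion constant of the classical kink \cite{QSM}. A two-loop interface profile was given in Ref.~\cite{KuM}, but in the local potential approximation, which leaves out derivative terms of the same loop order. We know of no complete two-loop calculation of a thermal kink profile.

Here we carry out such a calculation. The main results are Eq.~(\ref{mainSG}) for the sine-Gordon kink at any temperature $T$, and Eq.~(\ref{main4}) for the $\varphi^4$ kink at $T\gg m$, where $m$ is the screening mass. The second regime is the one in which the onset of melting can be studied perturbatively. We do not obtain two-loop profiles for domain walls or for the CP$^1$ kink of Ref.~\cite{RSN}.

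All our statements concern coefficients of the loop expansion in the one-kink sector. With $M$ the kink mass, this expansion requires $m\ll M$ and $T\ll M$. For $T\lesssim m^2/M$ the quantum spread of the kink position must in addition be resummed. At finite temperature a profile also depends on how the center of a fluctuating kink is defined. We use the standard orthogonality condition, as was done for interfaces of finite size in Ref.~\cite{KoM}.

In Sect.~\ref{gen} we reduce the two-loop problem to ordinary differential equations. Sect.~\ref{SG} solves them for the sine-Gordon model, where the cubic vertex is a total derivative. Sect.~\ref{P4} treats the $\varphi^4$ model.

\section{Field equation at two loops}\label{gen}

In dimensionless variables, specified below for each model, the Euclidean action is
\begin{equation}
\frac{T}{\epsilon}\int_0^\beta\! d\tau\!\int\! dx\left[\tfrac12(\partial\varphi)^2+{:}V(\varphi)+\epsilon W_1(\varphi)+\epsilon^2W_2(\varphi){:}\right],\qquad \beta=1/T .
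\end{equation}
Colons denote Wick ordering with the free thermal propagator of the vacuum sector. As in Ref.~\cite{RSN}, the counterterms $W_n$ keep the vacuum value of the field and the screening mass at their tree values.

We write $f(x)$ for the classical kink and define
\begin{equation}
V_n=V^{(n)}(f),\quad U=V_2,\quad H=-\partial_x^2+U,\quad M_0=\int f'^2dx,\quad \mu=\frac1{M_0}\int f''^2dx .
\end{equation}
Then $\epsilon=M_0T/M$, with $M$ given by the classical mass formula. Throughout we abbreviate
\begin{equation}
t=\tanh x,\quad \sigma=\frac1{\cosh x},\quad s=\sigma^2,\quad l=\ln(2\cosh x),\quad \Lambda=\int_0^x l(y)\,dy .
\end{equation}

The center $X$ of a configuration is defined by
\begin{equation}\label{center}
\int d\tau\,dx\,f'(x-X)\,[\varphi(x,\tau)-f(x-X)]=0,
\end{equation}
and the profile by
\begin{equation}
\bar\varphi(x)=\langle\varphi(x+X,\tau)\rangle=f+\epsilon\phi_1+\epsilon^2\phi_2+\ldots
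\end{equation}
Let $\chi_p(x)$, with $p\in2\pi T\mathbb Z$, be the Matsubara modes of $\varphi(x+X,\tau)-f(x)$. The collective coordinate method \cite{GJS,LS,WS} inserts into the path integral the factor
\begin{equation}
\delta\Big(\int f'\chi_0\,dx\Big)\,(1+J),\qquad J=-\frac1{M_0}\int f''\chi_0\,dx .
\end{equation}
The propagators are $\epsilon G_p$, where $G_p=(H+p^2)^{-1}$ for $p\ne0$. The static one is the inverse of $H$ on functions orthogonal to $f'$ and has the form
\begin{equation}\label{G0}
G_0(x,y)=\tfrac1{16}f'(x)f'(y)\,[F(x_>)+F(-x_<)],
\end{equation}
where $x_>$ and $x_<$ are the larger and smaller of $x,y$. We set $g_p(x)=G_p(x,x)$ and $D=\sum_p[g_p(x)-g_p(\infty)]$.

We now average the field equation. The Lagrange multiplier of the constraint has zero mean by parity, and the Jacobian supplies the source $-\epsilon f''\langle(1+J)^{-1}\rangle/M_0$. In both models
\begin{equation}\label{wdef}
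\tfrac12V_3D+W_1'(f)=\tfrac12wV_3f'^2
\end{equation}
with a constant $w$; this is the simplification found in Ref.~\cite{RSN}. Since $Hf''=-V_3f'^2$ and $H(xf')=-2f''$, the one-loop profile is
\begin{equation}\label{phi1}
\phi_1=\tfrac12wf''+j,\qquad j=\frac{xf'}{2M_0}.
\end{equation}
The Jacobian term $\epsilon j=(T/2M)xf'$ is the Lorentz contraction of a kink with mean square velocity $T/M$.

At the next order $\langle(1+J)^{-1}\rangle=1+\epsilon w\mu/2$, and the $J^2$ term of $\ln(1+J)$ changes the static propagator by $-\epsilon^2j(x)j(y)$. Wick's theorem therefore gives
\begin{align}
-H\phi_2={}&\tfrac12V_3(\phi_1^2-j^2+R)+\tfrac16V_4(3\phi_1D+C)+\tfrac18V_5D^2\nonumber\\
&+W_1''\phi_1+\tfrac12W_1'''D+W_2'+\frac{w\mu}{2M_0}f''.\label{two}
\end{align}
Here $C(x)$ is the sum over $p_1+p_2+p_3=0$ of the three-point functions
\begin{equation}\label{Cdef}
C_{p_1p_2p_3}(x_1,x_2,x_3)=-\int dy\,V_3(y)\prod_{i=1}^3G_{p_i}(y,x_i)
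\end{equation}
at coincident points. The function $R=\sum_pR_p$, with $R_p(x)=\delta G_p(x,x)$, is the rest of the one-loop correction to the propagator. It is given by $\delta G_p=-G_pS_p$, where
\begin{align}
S_p(x,y)&=\delta U(x)\,G_p(x,y)+\tfrac12V_3(x)\sum_{p_1+p_2=-p}C_{p_1p_2p}(x,x,y),\label{Sdef}\\
\delta U&=V_3\phi_1+\tfrac12V_4D+W_1''.\nonumber
\end{align}

To find $R_p$ we use an inhomogeneous version of the Gelfand-Dikii equation \cite{GD}. Let $K(x,y)$ be symmetric with $(H_x+p^2)K=-S$, and let $k(x)=K(x,x)$. Differentiation along the diagonal gives
\[
k''=2(U+p^2)k+2S+2\partial_x\partial_yK,\qquad (\partial_x\partial_yK)'=(U+p^2)k'+2\partial_yS,
\]
and hence
\begin{equation}\label{GDeq}
\D_pk\equiv k'''-4(U+p^2)k'-2U'k=2\frac{d}{dx}S(x,x)+4\,\partial_yS(x,y)\big|_{y=x}.
\end{equation}
Here and below, a coincidence limit means the average of the two one-sided limits. For $p\neq0$ this applies to $R_p$ with $S=S_p$.

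For $p=0$ we must first project $S_0$ orthogonally to $f'$. The relation $U'=[\partial_x,H]$ shows that $G_pU'G_p$ has diagonal $-g_p'$ for $p\ne0$ and $-g_0'+2f'j$ for $p=0$. Together with the derivative of Eq.~(\ref{wdef}) this gives
\[
\int f'(x)S_0(x,\cdot)\,dx=G_0\big[(\delta U-V_3j)f'+\tfrac12V_3D'\big]=-\tfrac12wG_0Hf'''.
\]
So $R_0$ obeys Eq.~(\ref{GDeq}) with
\begin{equation}\label{proj}
S(x,y)=S_0(x,y)+\frac{w}{2M_0}f'(x)\,[f'''(y)+\mu f'(y)].
\end{equation}

This determines the even, bounded function $R_0$ up to a multiple of $f'^2$, which we fix from
\begin{equation}\label{R00}
R_0(0)=-\int dy\,G_0(0,y)S_0(y,0).
\end{equation}
Let $R^{\rm st}$ be the part of (\ref{R00}) that contains static lines only, and $\delta U^{\rm st}$ the corresponding part of $\delta U$. Inserting Eq.~(\ref{G0}) and folding the integrations onto $y>0$, we find
\begin{equation}\label{Rst}
R^{\rm st}=\frac{f'(0)^2}{256}\int_0^\infty\! dy\left\{-2\,\delta U^{\rm st}f'^2h^2+\omega\,\frac{F(-y)-F(y)}{64}\left[\Omega_1+\Big(\frac{8g_0}{f'^2}-F(0)\Big)\Omega_0\right]\right\},
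\end{equation}
where $h=F(y)+F(0)$, $\omega=V_3f'^3h$ and $\Omega_n=\int_y^\infty\omega h^n$.

\section{Sine-Gordon kink}\label{SG}

For the potential $(m^4/\lambda)[1-\cos(\sqrt\lambda\varphi/m)]$ we set $m=1$ and measure the field in units of $m/\sqrt\lambda$. The coupling $\lambda/m^2$ is not renormalized, and $\epsilon=\lambda T$. We have $V=1-\cos\varphi$, $W_1=0$, $W_2=\delta\,V$ with a constant $\delta$, and
\begin{equation}
f=4\arctan e^x,\quad f'=2\sigma,\quad U=-V_4=1-2s,\quad V_3=-V_5=2\sigma t,\quad M_0=8,\quad\mu=\tfrac13 .
\end{equation}
With $\kappa=\sqrt{1+p^2}$, $\rho=1/(2\kappa)$, $\alpha=\rho/p$ and $\gamma=\rho/p^2$, the propagators are given by
\begin{align}
G_p(x,y)&=\gamma\,e^{-\kappa|x-y|}\,[\kappa+t(x_>)]\,[\kappa-t(x_<)],& g_p&=\rho+\gamma s,\nonumber\\
F(y)&=-y+\tfrac12e^{-2y},& g_0&=\tfrac12-\tfrac14s .
\end{align}
A primed sum omits $p=0$. We shall need
\begin{equation}\label{sums}
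\Gamma=\psum_p\gamma,\qquad\Gamma_2=\psum_p\gamma^2,\qquad N=\sum_p\kappa^{-3},\qquad w=\frac\Gamma4-\frac1{16},\qquad\hat w=w+\frac1{24}.
\end{equation}
Then $D=wf'^2$ and $\delta U=\frac12wU''+\frac1{16}xU'$. In terms of the Bose distribution $n$,
\begin{equation}\label{wT}
\epsilon w=\frac{\beta}{12M}-\frac\lambda4\left[\frac1{2\pi}+\int\frac{dk}{2\pi}\frac{n(\sqrt{k^2+1})}{(k^2+1)^{3/2}}\right].
\end{equation}
The second term reproduces the profile of Ref.~\cite{RSN}. The first is the spread of a free particle about its time-averaged position \cite{FH}. Like $j$, it is absent when the kink is held at rest.

\subsection{Three-point functions}

Let $(H+p^2)a=0$ with $p\ne0$, and put $b=(a'+ta)/p$. Then $a'=-ta+pb$ and $b'=tb+pa$. For three such pairs with $p_1+p_2+p_3=0$, differentiation shows that
\begin{equation}\label{total}
V_3\,a_1a_2a_3=-\tfrac12\big[\sigma\,(a_1a_2a_3+a_1b_2b_3+b_1a_2b_3+b_1b_2a_3)\big]' .
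\end{equation}
This is a local form of the simplification of the cubic vertex that underlies the two-loop mass calculations \cite{deVega}.

Define $B_p(y,x)=[\partial_y+t(y)]G_p(y,x)/p$, which jumps by $-1/p$ at $y=x$. If all $p_i\ne0$, only these jumps contribute to Eq.~(\ref{Cdef}):
\begin{equation}
C_{p_1p_2p_3}=\sum_{\rm cyclic}\frac{\sigma(x_3)}{2p_3}\big[G_{p_1}(x_3,x_1)B_{p_2}(x_3,x_2)+B_{p_1}(x_3,x_1)G_{p_2}(x_3,x_2)\big].
\end{equation}
For $y\to x^\pm$ we have $B_p\to\alpha t\mp1/(2p)$ and $\partial_xB_p\to-\alpha(\kappa^2-s)$ on average. At coincident points this yields
\begin{align}
C_{p_1p_2p_3}&=-\frac{\sigma t}2\sum_{i<j}(\alpha_i\alpha_j+s\gamma_i\gamma_j),\label{Cgen}\\
\partial_{x_3}C_{p_1p_2p_3}&=\frac\sigma2\left[\gamma_1\gamma_2st^2-g_{p_1}g_{p_2}-\frac1{4p_1p_2}-\Big\{\frac{\alpha_3g_{p_2}(\kappa_3^2-s)+\alpha_2\gamma_3st^2}{p_1}+(1\leftrightarrow2)\Big\}\right].\nonumber
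\end{align}

For frequencies $(p,-p,0)$ we use $(sP)'=-4st\,a_1a_2$, where $P=a_1a_2+b_1b_2$ and now $a_i=G_p(y,x_i)$. One integration by parts gives
\begin{equation}\label{Czero}
C_{p,-p,0}=-\frac{\sigma(x_3)}4\int dy\,[t(y)-\sgn(y-x_3)]P-\frac{\sigma(x_1)G_0(x_1,x_3)B_p(x_1,x_2)+(1\leftrightarrow2)}{2p}.
\end{equation}
The sign term is elementary, because $P=-[e^{\mp2\kappa y}(t\pm1/\kappa)]'$ for $a_1=a_2=e^{\mp\kappa y}(\kappa\pm t)$. For the other term, the factorization $H=(-\partial+t)(\partial+t)$ gives
\[
\int tP\,dy=2Z_p(x_1,x_2)-\frac{\partial_{x_1}+\partial_{x_2}+t(x_1)+t(x_2)}{2p^2}\,G_p(x_1,x_2),\qquad Z_p=G_p\,t\,G_p .
\]
Thus $C_{p,-p,0}=\hat C-\frac12\sigma(x_3)Z_p(x_1,x_2)$, where at coincident points
\begin{align}
\hat C&=-\tfrac12\sigma t\left[\tfrac12\gamma-\alpha^2+(\gamma^2-\tfrac12\gamma)s\right],\qquad \partial_{x_1}\hat C=\tfrac12(\hat C'-\partial_{x_3}\hat C),\nonumber\\
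\partial_{x_3}\hat C&=\tfrac12\sigma\left[\alpha^2-\tfrac12\gamma+(\gamma^2-2\alpha^2)s+(\tfrac12\gamma-2\gamma^2)s^2\right].\label{Chat}
\end{align}
The diagonal of $Z_p$ is
\begin{equation}\label{Phi}
z_p=\gamma\,[t-2(\kappa^2+t^2)\Phi_p+2t\Phi_p'],\qquad \Phi_p(x)=\frac1{4\kappa}\int dy\,e^{-2\kappa|x-y|}\tanh y .
\end{equation}
Note that $\Phi_p''=4\kappa^2\Phi_p-t$ and $\Phi_0=\frac12(l\sinh2x-x\cosh2x)$.

With three static lines only the diagonal is needed, since $\partial_{x_3}C_{000}=C_{000}'/3$ by symmetry. Direct integration with Eq.~(\ref{G0}) gives
\begin{equation}
C_{000}=-\tfrac34\sigma z_0-\tfrac3{32}\sigma ts,\qquad z_0=\tfrac14(t-tl+xt^2-s\Lambda).
\end{equation}

We now add the three cases. Because $\alpha$ is odd in $p$, the double sum of Eq.~(\ref{Cgen}) reduces to single sums, and
\begin{equation}\label{Ctot}
C=-6\sigma\Z-\sigma t\left(\tfrac34\Gamma+24w^2s\right),\qquad \Z=\frac{z_0}8+\frac14\psum_pz_p .
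\end{equation}
As $x\to\infty$, $V_3\propto e^{-x}$, so $-C/V_3$ tends to the vacuum sunset integral on the screening mass shell. The counterterm is one sixth of this integral. With $z_p(\infty)=1/(4\kappa^3)$ we get
\begin{equation}\label{delta}
\delta=\frac w4+\frac N{32}.
\end{equation}

\subsection{Corrected propagator}

We abbreviate $[c_0,c_1,c_2]\equiv2st\,(c_0+c_1s+c_2s^2)$. Differentiation gives
\begin{gather}
\D_ps=[4p^2,0,0],\qquad \D_ps^2=8\,[0,p^2-3,5],\qquad\D_0(sl)=[4,-9,0],\label{Drules}\\
\D_pz'=(\D_pz)'+2U''z+4U'z'\quad\text{for any }z(x).\nonumber
\end{gather}
Moreover $\D_pz_p=-2sg_p-4tg_p'$ for $p\ne0$, by Eq.~(\ref{GDeq}), and $\D_0z_0=\frac52s^2-\frac32s-2xst$.

For $p\ne0$ the right-hand side of Eq.~(\ref{GDeq}) consists of five contributions, listed here by their origin:
\begin{align*}
\tfrac12wU'':&\quad[8w\rho,\;24w(\gamma-\rho),\;-48w\gamma],\\
\tfrac1{16}xU':&\quad\tfrac1{16}\D_p(xg_p'+\kappa s/p^4)+[-\tfrac12\rho,\;-\tfrac32\gamma,\;0],\\
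C_{p_1p_2p}:&\quad[E_p,\;(3-p^2)Q_p+2(\Gamma-\gamma)(3\gamma+\rho)-6\alpha^2,\;-5Q_p-8\gamma(\Gamma-\gamma)],\\
\hat C:&\quad[2\gamma-4\alpha^2,\;6\gamma^2+8\alpha^2-\tfrac{13}2\gamma,\;\tfrac92\gamma-8\gamma^2],\\
Z_p:&\quad-\tfrac14\D_pz_p'+[\tfrac12\rho-2\gamma,\;5\gamma,\;0].
\end{align*}
In the third line, with sums over nonzero $p_1,p_2$ such that $p_1+p_2=-p$,
\[
Q_p=\sum\gamma_1\gamma_2,\qquad E_p=\sum\Big[\alpha_1\alpha_2+\alpha(\alpha_1+\alpha_2)-\rho_1\rho_2-\frac1{4p_1p_2}-\alpha\kappa^2\Big(\frac{\rho_1}{p_2}+\frac{\rho_2}{p_1}\Big)\Big].
\]
The five brackets add up to $[E_p+8w\rho-4\alpha^2,\,(3-p^2)K_p,\,-5K_p]$, with $K_p=Q_p+16w\gamma-\gamma/2$. The last two entries have exactly the ratio found in $\D_ps^2$. The unique solution vanishing at infinity is therefore
\begin{equation}\label{Rp}
R_p=-\frac{z_p'}4+\frac{\gamma}{16}xs'-\frac{K_p}8s^2+\left[\frac\kappa{16p^4}+\frac{E_p+8w\rho-4\alpha^2}{4p^2}\right]s .
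\end{equation}

For $p=0$ we introduce $e=\sum_pe_p$, where
\begin{align}
e_p&=\frac{\gamma\sigma}4\left[t\Phi_p-\frac{\Phi_p'}{2\kappa^2}+\Big(\frac13-\frac1{2\kappa^2}\Big)l\right]\qquad(p\neq0),\nonumber\\
e_0&=-\frac\sigma{64}\left[t\Lambda-\frac{x^2}2+xt-\frac{17}6l-\frac{\Phi_0'}2\right].\label{edef}
\end{align}
Using $H(\sigma v)=\sigma(2tv'-v'')$ one verifies $He_p=\frac14V_3z_p-\frac1{12}\gamma\sigma$ and $He_0=\frac18V_3z_0-\frac1{192}\sigma$. Hence
\begin{equation}\label{He}
He=V_3\Z-c\,\sigma,\qquad c=\frac\Gamma{12}+\frac1{192}.
\end{equation}
Applying Eq.~(\ref{GDeq}) to $e(x)\sigma(y)+\sigma(x)e(y)$ accounts for the part $-V_3(x)\Z(x)\sigma(y)$ of $S_0$. The contributions to $\D_0R_0$ are then
\begin{align*}
\tfrac12wU''\text{ and the projection (\ref{proj})}:&\quad w\,[\tfrac83,\;-13,\;12],\\
\hat C\text{ and the last term of }C_{000}:&\quad[0,\;3\Gamma_2-2\Gamma+\tfrac9{16},\;2\Gamma-5\Gamma_2-\tfrac{13}{16}],\\
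-V_3\Z\,\sigma(y):&\quad\D_0(2\sigma e)+[4c,\;0,\;0],\\
\tfrac1{16}xU'\text{ and the remaining }z_0\text{ terms}:&\quad\D_0(\tfrac1{32}xst-\tfrac18z_0')+[\tfrac1{16},\;-\tfrac14,\;0].
\end{align*}
The brackets add up to $[4\hat w,\,3K_0-9\hat w,\,-5K_0]$ with $K_0=\Gamma_2-4w+\frac1{16}$. By Eq.~(\ref{Drules}),
\begin{equation}\label{R0}
R_0=2\sigma e-\tfrac18z_0'+\tfrac1{32}xst-\tfrac18K_0s^2+\hat w\,sl+r\,s
\end{equation}
with a constant $r$.

To determine $r$ we evaluate Eq.~(\ref{R00}). By Eq.~(\ref{Czero}), a loop of frequency $p\ne0$ contributes to $S_0(y,0)$, for $y>0$,
\[
-\frac{V_3z_p}4+\gamma\Big(\frac52s^2-2s\Big)G_0(y,0)+\frac\gamma4\sigma t^2+\sigma t\Big[\gamma^2(\kappa-\rho)s-\frac\gamma{4\kappa^2}\Big]-\frac{\gamma^2}{2\kappa}\sigma t(\kappa+t)^2e^{-2\kappa y}.
\]
The second term is integrated directly. For the others we use Green's formula
\[
2\int_0^\infty G_0(0,y)\,Hv\,dy=v(0)+\tfrac12v'(0)-\int_0^\infty\sigma v\,dy,
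\]
together with
\begin{gather}
H(\sigma l)=\sigma(2-3s),\qquad H(x\sigma)=2\sigma t,\qquad H(\sigma t)=4\sigma ts,\label{Hrules}\\
H\big[\sigma e^{-2\kappa x}(t+1/\kappa)\big]=-4\sigma t(\kappa+t)^2e^{-2\kappa x}.\nonumber
\end{gather}
In the same order, the five terms contribute to $-R_0(0)$
\begin{equation}\label{five}
\big[\bar e_p-e_p(0)\big]+\gamma\frac{7-10\ln2}{24}+\gamma\frac{\ln2-1}{12}+\gamma\frac{2\ln2-1}{16\kappa^2}+\frac{\gamma^2(1-\kappa)+\gamma\Phi_p'(0)}{8\kappa^2},
\end{equation}
where $\bar e_p=\frac12\int\sigma e_p\,dx$. Parseval's theorem and Binet's formula give $\int s\Phi_p'\,dx=2\kappa\psi'(\kappa)-2-1/\kappa$, with $\psi'$ the trigamma function. It follows that
\[
\bar e_p=\frac{\psi'(\kappa)}{16\kappa^2}-\frac1{32\kappa^4}-\frac\gamma{24}.
\]

In the static part (\ref{Rst}) we put $t=\tanh y$, $u=1+t$ and $\nu=\ln(2/u)$, so that $h=1/u-y$ and
\begin{align*}
64R^{\rm st}=\int_0^1dt\,\Big\{&2th(1-sh)\Big[s^2h^2+\big(st^2-2(1-t)^2\big)h+\frac{(4-t^2)(1-t)}u-4\nu\Big]\\
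&-h^2(2s-3s^2+2yst)\Big\}.
\end{align*}
The integrand equals $-d\Theta/dt+(36/u^2+2/u-9-t-t^2+t^3)h+16\nu/u^2$, where
\begin{align*}
\Theta={}&-\tfrac14s^4h^4+(\tfrac52s^2-s^3+\tfrac14s^4-2ts^2)h^3+\nu\,[2s^2h^2+8(t-1)h]\\
&+[9(t-1)+\tfrac52s+s^2+\tfrac14s^3+t(2s+\tfrac12s^2)]h^2 .
\end{align*}
The three pieces integrate to $-\frac{15}4-6\ln2$, to $\frac{37}6-\frac{\pi^2}{12}-\frac23\ln2$ and to $16\ln2-8$. Thus $64R^{\rm st}=\frac{28}3\ln2-\frac1{12}(67+\pi^2)$.

When this and Eq.~(\ref{five}) are compared with Eq.~(\ref{R0}) at $x=0$, all terms with $\ln2$ and $\Phi_p'(0)$ cancel, leaving
\begin{equation}\label{r}
r=-\frac{7+\pi^2}{768}+\psum_p\left[\frac{\alpha^2}8+\frac\gamma{16p^2}-\frac{7\gamma}{24}-\frac{\psi'(\kappa)}{16\kappa^2}\right].
\end{equation}

It remains to sum over $p$. From $\sum'Q_p=\Gamma^2-\Gamma_2$ we get $\sum_pK_p=80w^2$. In the absolutely convergent sum $\sum'E_p/p^2$ we relabel the frequencies so that the factors $\rho$ carry the indices 1 and 2. The summand becomes
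\[
\frac{\alpha_1\alpha_2-\rho_1\rho_2}{p_3^2}+\alpha_1\alpha_2\Big(1+\frac2{p_1^2}+\frac2{p_2^2}\Big)-\gamma_1\gamma_2-\frac1{4p_1p_2p_3^2}.
\]
Using $\sum1/(p_1p_2)=-2/p_3^2$ at fixed $p_3$, we find
\begin{equation}\label{Delta}
\psum_p\frac{E_p}{p^2}=\Delta+5\Gamma_2-\Gamma^2+\psum_p\Big(\alpha^2+\frac1{2p^4}\Big),\qquad
\Delta=\sum_{\substack{p_1,p_2\ne0\\p_1+p_2\ne0}}\frac{\alpha_1\alpha_2-\rho_1\rho_2}{(p_1+p_2)^2}.
\end{equation}
With $\alpha^2+\gamma^2=1/(4p^4)$, Eqs.~(\ref{Rp}), (\ref{R0}) and (\ref{r}) now combine to
\begin{equation}\label{Rtot}
R=2\sigma e-\Z'+w^2(6s-10s^2)+\tfrac14w\,xs'+\hat w\,sl+4w_2s,
\end{equation}
where
\begin{equation}\label{w2}
4w_2=-2w^2+\frac\Delta4-\frac\Gamma6-\frac{19+\pi^2}{768}+\psum_p\left[\frac{3(1+\rho)}{16p^4}+\frac{\alpha^2}8-\frac{\psi'(\kappa)}{16\kappa^2}\right].
\end{equation}

\subsection{Kink profile}

We insert Eqs.~(\ref{Ctot}), (\ref{delta}) and (\ref{Rtot}) into Eq.~(\ref{two}) and solve term by term.
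\begin{itemize}
\item The terms with $w^2$ and $w_2$ are those of a kink with a Gaussian distribution of positions. They give $\frac18w^2f''''+\frac12w_2f''$.
\item The terms with $e$ and $\Z$ contribute $\frac12(V_3\Z)'-\frac12U'e$ to $H\phi_2$. By Eq.~(\ref{He}) this equals $\frac12He'-\frac12c\,\sigma t$.
\item The terms with an explicit $x$ contribute $\frac1{32}w\,xHf'''=\frac1{32}w\,[H(xf''')+2f'''']$.
\item The logarithm is removed with $H(\sigma tl)=4\sigma tsl-\sigma t(5s-2)$.
\end{itemize}
What is left of $H\phi_2$ is
\begin{align*}
&\frac w{16}f''''+\Big[\frac\Gamma8(2s-1)+2\delta+\frac w{24}-\frac c2-\frac{\hat w}4(5s-2)\Big]\sigma t\\
&\qquad=\Big(\frac w4+\frac N{16}-\frac3{128}\Big)\sigma t+\Big(\frac w2+\frac1{96}\Big)\sigma ts,
\end{align*}
which is inverted by Eq.~(\ref{Hrules}). The odd, bounded solution is unique, and so the two-loop profile at arbitrary temperature is
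\begin{equation}\label{mainSG}
\boxed{\begin{aligned}
\phi_2={}&\frac{w^2}8f''''+\frac{w_2}2f''+\frac w{32}\,xf'''+\frac12e'\\
&+\Big(\frac w8+\frac N{32}-\frac3{256}\Big)x\sigma+\Big[\frac w8+\frac1{384}-\Big(\frac w4+\frac1{96}\Big)l\Big]\sigma t .
\end{aligned}}
\end{equation}
The constants are given in Eqs.~(\ref{sums}) and (\ref{w2}), and the function $e$ in Eq.~(\ref{edef}). All sums converge absolutely.

The tail provides a first check. Since $m$ is the screening mass, a term $xe^{-x}$ can only be generated by the last term of Eq.~(\ref{two}), which requires $\phi_2\simeq wx\sigma/48$ at large $x$. Indeed, the coefficient of $x\sigma$ in $e'/2$ tends to $\Gamma/48-(N-1)/32-11/768$, and adding the other terms of Eq.~(\ref{mainSG}) gives $w/48$.

For $T\gg m$ all sums over nonzero frequencies are $O(m^3/T^3)$ or smaller. Equation (\ref{mainSG}) then holds with
\begin{equation}
w=-\tfrac1{16},\qquad N=1,\qquad e=e_0,\qquad w_2=-\frac{25+\pi^2}{3072}.
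\end{equation}
In this limit the central slope is
\begin{equation}\label{slopeSG}
\frac{\bar\varphi'(0)}{f'(0)}=1+\frac34\,\frac TM+\frac{86+\pi^2-64\ln2}{96}\,\frac{T^2}{M^2}+\ldots
\end{equation}
Both corrections steepen the kink when lengths are measured in units of the screening length, which itself grows with $T$.

\subsection{Low temperature and the exact form factor}

The comparison in this subsection uses an adiabatic description of the kink. It is an independent check of Eq.~(\ref{mainSG}) and plays no part in its derivation.

For large $\beta$, Eq.~(\ref{wT}) gives $w\simeq\beta^2/96-\beta/(8\pi)$. With the smooth function $\tilde\alpha=\alpha-1/(2p)$, the double sum can be written as
\[
\Delta=\psum_p\Big(\frac{2\tilde\alpha}{p^3}-\frac1{2p^4}\Big)+\frac12\psum_{p_1\ne p_2}\frac{(\tilde\alpha_1-\tilde\alpha_2)^2+(\rho_1-\rho_2)^2}{(p_1-p_2)^2}.
\]
The last sum tends to an integral, which Fourier transformation evaluates to $(\beta/2\pi)^2(\pi^2/4-1)$. The $\beta^4$ terms in Eq.~(\ref{w2}) cancel, and
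\begin{equation}
w_2=\frac{\beta^3}{768\pi}-\Big(\frac1{64\pi^2}+\frac{25}{9216}\Big)\beta^2+O(\beta).
\end{equation}
Also $e=w\sigma(\frac12xt+\frac14-\frac23l)+O(\beta)$. Through order $\lambda^2$, and dropping terms that vanish with $T$, our result becomes
\begin{equation}\label{lowT}
\bar\varphi=\exp\Big[\frac12\Big(\frac\beta{12M_q}-\xi\Big)\partial_x^2\Big]f+\frac{\lambda^2}{96}\Big[\frac{xf'}{16}-\frac{3xf'''}{32}-\frac{17f''}{192}+\frac{\sigma tl}{12}\Big].
\end{equation}
Here $\xi=\lambda/(8\pi-\lambda)$, and $M_q=8/\lambda-1/\pi+\ldots$ is the quantum kink mass, which obeys $2M_q\sin(\pi\xi/2)=1$ \cite{DHN}.

In the Breit frame, at momentum transfer $q=2M_q\sinh(\theta/2)$, the exact form factor of $\partial_x\varphi$ is $2\pi e^{I}/\cosh(\theta/2\xi)$ \cite{Weisz,BFKZ}, with
\[
I=\int_0^\infty\frac{dz}z\Big(\tanh\frac z2\coth\frac{\xi z}2-1\Big)\frac{\sin^2(z\theta/2\pi)}{\sinh z}=\frac{\xi q^2}2-\frac{q^2}{16M_q^2}+O(\lambda^3).
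\]
To the same order, $\theta/\xi=\pi q\,[1-(1+q^2)/(24M_q^2)]$.

Measuring the field relative to the time-averaged kink position amounts to applying a uniform force, which changes the kink momentum by $q$ over the interval $\beta$. The thermal average then supplies the factor $e^{-\beta q^2/24M_q}$ and the Lorentz contraction $j$. It also supplies a factor $1+q^2/(16M_q^2)$, from the quartic term of the kinetic energy. The result has the form (\ref{lowT}), with the last bracket replaced by
\[
\tfrac1{16}xf'-\tfrac1{32}xf'''-\tfrac1{16}f''.
\]

Finally, the center (\ref{center}) differs from the time-averaged position by the time average of $-\frac14Y\!\int\sigma'\eta-\frac18Y^2\!\int\sigma''\eta$. Here $Y(\tau)$ is the displacement of the kink and $\eta$ is the comoving fluctuation. Wick contraction, with $G_0\sigma'=-\frac12x\sigma$ and $G_0\sigma''=\frac23\sigma(l-1)$, adds
\[
\tfrac1{12}\sigma tl-\tfrac1{16}xf'''-\tfrac5{192}f''
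\]
to the bracket. The sum agrees with Eq.~(\ref{lowT}) in every term.

This also explains why the one-loop simplification cannot persist. A further renormalization at this order adds only multiples of $xf'$ and $f''$, so it cannot remove $xf'''$. Part of that term describes the shift of the form factor poles from odd multiples of $m$ to the breather masses.

\section{$\varphi^4$ kink}\label{P4}

We now measure the field in units of its thermal vacuum value $v$ and lengths in units of $2/m$. Then $\epsilon=2T/(mv^2)$ in terms of the physical temperature, and
\begin{equation}
V=\tfrac12(\varphi^2-1)^2,\quad f=t,\quad U=4-6s,\quad V_3=12t,\quad V_4=12,\quad M_0=\tfrac43,\quad\mu=\tfrac45 .
\end{equation}
With $\kappa^2=p^2+4$ the propagators are characterized by
\begin{gather}
g_p=\frac1{2\kappa}\Big[1+\frac{3s}{\kappa^2-1}+\frac{9s^2}{p^2(\kappa^2-1)}\Big],\qquad g_0=\frac14+\frac s4-\frac{11}{32}s^2,\nonumber\\
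F(y)=-3y+2e^{-2y}+\tfrac14e^{-4y}-1 .
\end{gather}

\subsection{Screening mass at one loop}

At fixed $p$, the vacuum bubble on the screening mass shell is
\[
\int dx\,e^{2x}\,\frac{e^{-2\kappa|x|}}{4\kappa^2}=\frac1{4\kappa(\kappa^2-1)}.
\]
Hence $W_1=V\sum_p9/[2\kappa(\kappa^2-1)]$. This cancels the term linear in $s$ frequency by frequency, and Eq.~(\ref{wdef}) holds with
\begin{equation}
w=-\frac{11}{32}+\psum_p\frac9{2\kappa p^2(\kappa^2-1)}.
\end{equation}

The same observation proves the identity used in Ref.~\cite{RSN} for domain walls with transverse momentum $\ell$. In physical units it reads
\begin{equation}
\int_0^1\!dz\!\int\!\frac{dk}{2\pi}\Big[\frac{n(\omega_z)}{\omega_z^3}-\frac{n'(\omega_z)}{\omega_z^2}\Big]+\int\!\frac{dk}{2\pi}\frac{n(\omega_0)}{\omega_0(k^2+m^2/4)}=\frac{n(\omega_B)}{m\,\omega_B},
\end{equation}
with $\omega_z^2=k^2+\ell^2+m^2[1-z(1-z)]$ and $\omega_B^2=\ell^2+3m^2/4$. Replace $n$ by $n+\frac12$ and use $(n+\frac12)/\omega=T\sum_p(p^2+\omega^2)^{-1}$. After the $k$ and $z$ integrations each Matsubara term reads, with $\kappa^2=p^2+\ell^2+m^2$,
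\[
\frac1{2\kappa(\kappa^2-m^2/4)}+\frac1{m\kappa(\kappa+m/2)}=\frac1{m(\kappa^2-m^2/4)},
\]
which is an algebraic identity. Subtracting the $T=0$ limit completes the proof.

\subsection{Two-loop profile at high temperature}

After Wick ordering, the least suppressed subdiagram made of nonstatic lines is the one-loop bubble, of order $\sum'\kappa^{-3}$. Up to corrections $O(m^3/T^3)$ to $\phi_2$ we may therefore keep static lines only. Then
\begin{equation}
w=-\tfrac{11}{32},\qquad W_1=\tfrac34V,\qquad\phi_1=\tfrac{11}{32}ts+\tfrac38xs,\qquad\delta U=3+\tfrac98s-\tfrac{99}{16}s^2+\tfrac92xts .
\end{equation}
Integration of Eq.~(\ref{Cdef}) with the propagator (\ref{G0}) gives
\begin{align}
512\,C={}&216s^3\Lambda+(144s+216s^2)\,tl-(144s+144s^2-372s^3)\,x\nonumber\\
&-(32+136s-24s^2+363s^3)\,t .
\end{align}
Equations (\ref{GDeq}) and (\ref{proj}) take the form
\[
\D_0R=2\,\delta U'g_0+4\,\delta U\,g_0'+12sC+20tC'+\tfrac{99}{32}\big(\tfrac{16}5s^2-7s^3\big)t,
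\]
or explicitly
\begin{align*}
512\,\D_0R={}&(28512s^4-25920s^3)\Lambda-(5760s+6912s^2-28512s^3)\,tl\\
&+(3456s+576s^2-33984s^3+31680s^4)\,x\\
&+(1920s+\tfrac{30624}5s^2+53328s^3-81312s^4)\,t .
\end{align*}
As one checks by substitution, the even, bounded solutions are
\begin{align}
512\,R={}&-432ts^2\Lambda+(96-144s+\tfrac{2952}5s^2)\,l+72x^2s^2-(96+480s^2)\,xt\nonumber\\
&-16+24s+\tilde r s^2-484s^3 .\label{R4}
\end{align}

The constant $\tilde r$ follows from Eq.~(\ref{Rst}). With $u$ and $\nu$ as before, and $h=-3y+3/u+1/u^2-\frac32$,
\begin{align*}
512R^{\rm st}=\int_0^1dt\,\Big\{&\tfrac32th\,(2+2s-\tfrac32s^2-s^2h)\,(s^3h^2+d_1h+d_0-48\nu)\\
&-\tfrac14sh^2(48+18s-99s^2+72yts)\Big\},
\end{align*}
where
\[
d_1=16(t-1)+10s+4s^2-4s^3,\qquad d_0=\frac{24}{u^2}+\frac{16}u+18-32t-10s-4s^2 .
\]
The integrand equals $-d\Theta/dt+P_1h+P_2\nu$, with
\begin{align*}
\Theta={}&-\tfrac18s^6h^4+(5s^3-2s^4-\tfrac12s^5+\tfrac5{16}s^6-4ts^3)h^3\\
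&+\big[72(t-1)+42s-\tfrac32s^2+6s^3-\tfrac34s^4-\tfrac98s^5+\tfrac34s^6-t(6s-6s^2+\tfrac34s^3)\big]h^2\\
&+\nu\big[12s^3h^2+\big(192(t-1)+24s-12s^2+18s^3\big)h\big],\\
P_1={}&\frac{576}{u^3}+\frac{120}{u^2}+\frac{48}u-168-42s+138s^2-84s^3+t\big(42+66s-\tfrac{177}2s^2+\tfrac{27}2s^3+15s^4\big),\\
P_2={}&\frac{768}{u^3}+\frac{672}{u^2}-240-48u+216u^2-72u^3 .
\end{align*}
The three pieces integrate to
\[
-\tfrac{4075}{32}-330\ln2,\qquad\tfrac{14827}{32}-\tfrac{1968}5\ln2-6\pi^2,\qquad-\tfrac{1311}2+1266\ln2 .
\]
Thus $512R^{\rm st}=\frac{2712}5\ln2-\frac{639}2-6\pi^2$. In the comparison with Eq.~(\ref{R4}) the logarithms again cancel, and $\tilde r=\frac{313}2-6\pi^2$.

Next we fix the counterterm $W_2=c_1V+c_2(\varphi^2-1)$. Since $R(\infty)=-\frac1{32}$ and $C(\infty)=-\frac1{16}$, the vacuum value is unshifted if $c_2=\frac5{32}$. Without Wick ordering, the static theory is quantum mechanics with $\hbar=\epsilon$ in the potential $\frac12A(\varphi^2-v_0^2)^2$, where
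\[
A=1+\tfrac34\epsilon+c_1\epsilon^2,\qquad Av_0^2=A(1+\tfrac34\epsilon)-c_2\epsilon^2 .
\]
The screening mass is the lowest perturbative level spacing in one well. It is known \cite{ZJJ} to be $2\sqrt A\,v_0(1-6\hat g-60\hat g^2+\ldots)$, with $\hat g=\epsilon/(8\sqrt A\,v_0^3)$. Setting it equal to 2 gives $c_1=\frac{29}{32}$.

Equation (\ref{two}) now becomes
\begin{align*}
-512\,H\phi_2={}&(3024s^3-2592s^2)\Lambda+(576-576s+\tfrac{19872}5s^2)\,tl+432x^2ts^2\\
&-(576-864s+2952s^2-2436s^3)\,x+\big[\tfrac{768}5s+(30-36\pi^2)s^2-4356s^3\big]t,
\end{align*}
and its unique odd, bounded solution is
\begin{equation}\label{main4}
\boxed{\begin{aligned}
512\,\phi_2={}&(144s-216s^2)\Lambda+96\,\frac{tl-x}s-\frac{1872}5\,stl-72x^2ts\\
&+(48+312s-174s^2)\,x+\Big[-24+\Big(\frac{586}5+6\pi^2\Big)s+\frac{363}2s^2\Big]t .
\end{aligned}}
\end{equation}

At large $x$ the growing and constant terms cancel, and $\phi_2\simeq-\frac{93}{640}xs$. This can be checked independently. The Jacobian source carries the factor $1+\epsilon w\mu/2=1-\frac{11}{80}\epsilon$, and the vacuum propagator has residue $1-\frac14\epsilon$ at the screening pole. Multiplying $j=\frac38xs$ by these two factors gives the same coefficient.

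The central slope is
\begin{equation}\label{slope4}
\frac{\bar\varphi'(0)}{f'(0)}=1+\frac{23}{24}\,\frac TM+\frac{3647+60\pi^2-3504\ln2}{2880}\,\frac{T^2}{M^2}+\ldots,
\end{equation}
with $M=2mv^2/3$. The shape correction steepens the kink at both orders. Through two loops, the flattening of the kink center with temperature is thus due entirely to the decrease of $m$ and $v$.

\section{Conclusion}

\begin{table}
\caption{\label{tab}Two-loop profiles obtained here. The last two columns give the coefficients in $\bar\varphi'(0)/f'(0)=1+k_1T/M+k_2T^2/M^2$ for $m\ll T\ll M$, from Eqs.~(\ref{slopeSG}) and (\ref{slope4}).}
\begin{ruledtabular}
\begin{tabular}{lllll}
model&temperature&profile&$k_1$&$k_2$\\
\hline
sine-Gordon&any $T/m$&Eq.~(\ref{mainSG})&$3/4$&$0.537$\\
$\varphi^4$&$T\gg m$&Eq.~(\ref{main4})&$23/24$&$0.629$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We have extended the thermal kink profiles of Ref.~\cite{RSN} to two loops in the cases listed in Table~\ref{tab}. The one-loop correction is a Gaussian smearing of the classical kink, with a variance of either sign, together with a Lorentz contraction. The two-loop correction also changes the shape in a way that no choice of renormalized parameters can absorb. Since Eq.~(\ref{center}) can be imposed configuration by configuration, these profiles can be compared directly with lattice measurements.

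The equations of Sect.~\ref{gen} also hold for the $\varphi^4$ kink at $T\lesssim m$. There we have no analog of the total derivative (\ref{total}), and we have not solved them. That case, and the two-loop profiles of domain walls with their infrared sensitivity, remain open.

\end{document}
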